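\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Ap}{\textup{\textbf{[A$\perp$]}}}
\newcommand{\Az}{\textup{\textbf{[A$_0$]}}}
\newcommand{\Am}{\textup{\textbf{[A$_\mu$]}}}
\newcommand{\Ab}{\textup{\textbf{[A$_\beta$]}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Exit time from a degenerate non-Gibbsian well]{Eyring--Kramers formula for non-Gibbsian elliptic processes: the case of a degenerate well}
\author{Claude}
\date{Autonomous unpublished manuscript}

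\begin{document}

\begin{abstract}
We study, as $h\to0$, the mean exit time from a bounded domain of the diffusion $dX_t=-(\nabla f+\ell)(X_t)dt+\sqrt h\,dB_t$, where $\ell\cdot\nabla f=0$, $\div\ell$ need not vanish, and $f$ has a single critical point. An Eyring--Kramers formula is known when this point is non-degenerate. We prove the formula for every critical point of finite Milnor number, every $\ell$ and every $\mathcal C^1$ domain, with no condition on the minima of $f$ on the boundary. For analytic $f$ in the plane, finiteness of the Milnor number is also necessary for the formula to hold for all $\ell$. Without it, the order of magnitude can change: for $f=|x|^4/4$, a polynomial field $\ell$ can multiply the mean exit time by any negative power of $h$, or by $\exp(ch^{-1/5})$. The main proof combines resolution of singularities with an isoperimetric study of the stationary density.
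\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Setting and assumptions}
Let $d\ge2$ and $h>0$, and let $(B_t)$ be a standard Brownian motion in $\R^d$. We consider the diffusion
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt h\,dB_t
\end{equation}
and its exit time $\tau_\Omega=\inf\{t\ge0,\ X_t\notin\Omega\}$ from a bounded $\mathcal C^1$ domain $\Omega$ containing the origin. Two assumptions are in force throughout.
\begin{enumerate}
\item[]\Ap\ One has $b=-(\nabla f+\ell)$ and $\ell\cdot\nabla f=0$, where $f$ and $\ell$ are $\mathcal C^\infty$ on $\R^d$.
\smallskip
\item[]\Az\ The function $f$ tends to $+\infty$ at infinity, its only critical point is $0$, and $f(0)=0$.
\end{enumerate}
We do not require $\Hess f(0)$ to be invertible. Let $\mathscr E$ be the ring of germs of smooth functions at $0$. The \emph{Milnor number} of $f$ is $\mu(f)=\dim_{\R}\mathscr E/(\partial_1f,\dots,\partial_df)$. It equals $1$ exactly when $\Hess f(0)$ is invertible. Our main assumption involves $f$ alone.
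\begin{enumerate}
\item[]\Am\ $\mu(f)<+\infty$.
\end{enumerate}
The proof only uses the following condition on the pair $(f,\ell)$. By Proposition~\ref{p.div}, it follows from \Am, whatever $\ell$ is.
\begin{enumerate}
\item[]\Ab\ The function $f$ is real analytic in some $\mathcal C^\infty$ chart around $0$. Moreover, there are $\varepsilon\in(0,1]$ and a smooth vector field $\beta$ on a punctured neighborhood of $0$ such that
$$\div\beta=0,\qquad \beta\cdot\nabla f=\div\ell,\qquad|\beta(x)|=O(|x|^{\varepsilon-1}).$$
\end{enumerate}

\subsection{Purpose of this work}
When $\div\ell\neq0$, the Gibbs measure $e^{-2f/h}dx$ is not invariant, and the process is called non-Gibbsian. For such processes, Le Peutrec, Michel and Nectoux \cite[Theorem 1]{LMN} obtained the sharp asymptotics of $\E_x[\tau_\Omega]$. They assume that $\Hess f(0)$ is invertible, that $\partial\Omega$ is $\mathcal C^\infty$, and that the global minima of $f|_{\partial\Omega}$ are non-degenerate.

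We ask whether their formula, written with Laplace integrals in place of Hessian determinants, survives when these three hypotheses are dropped. The last two can indeed be dropped. The first can be replaced by \Am, which excludes only a set of germs of infinite codimension \cite{AGV}. It cannot be removed altogether, even for polynomial data.

The main difficulty lies at the bottom of the well. The stationary density is not explicit, and near a degenerate minimum there is no Gaussian approximation, nor in general a single length scale.

\subsection{First consequences of \Ap\ and \Az}\label{s.first}
Set $b^*=-\nabla f+\ell$, and denote by $\varphi_t$ and $\psi_t$ the flows of $b$ and $b^*$. Along both flows, $\frac d{dt}f=-|\nabla f|^2$. Hence $f>0$ outside $0$, both flows converge to $0$ locally uniformly as $t\to+\infty$, and the sets $\{f<s\}$ are connected and forward invariant. Put
$$H=\min_{\partial\Omega}f,\qquad\mathscr P_{\rm sp}=\partial\Omega\cap\{f=H\},\qquad\mathscr A_\Omega=\{x,\ \varphi_t(x)\in\Omega\text{ for all }t\ge0\}.$$
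By connectedness, $\{f<H\}\subset\mathscr A_\Omega\subset\Omega$. At each point of $\mathscr P_{\rm sp}$, the vector $\nabla f$ is therefore a positive multiple of the outward normal. The set $\mathscr P_{\rm sp}$ may be infinite.

\subsection{Main results}
We write $d\sigma$ for the surface measure on a hypersurface.

\begin{theorem}\label{t.main}
Assume \Am, or more generally \Ab. Then the integral
\begin{equation}\label{G}
G(x)=\int_0^{+\infty}\div\ell(\psi_t(x))\,dt
\end{equation}
converges absolutely and locally uniformly on $\R^d$. For every bounded $\mathcal C^1$ domain $\Omega$ containing $0$, one has as $h\to0$, uniformly for $x$ in compact subsets of $\mathscr A_\Omega$,
\begin{equation}\label{EK}
\E_x[\tau_\Omega]=(1+o(1))\,\frac{\displaystyle\int_\Omega e^{-2f/h}}{\displaystyle\int_{\partial\Omega}|\nabla f|\,e^{G}\,e^{-2f/h}\,d\sigma}.
\end{equation}
\end{theorem}

Here are three comments on this statement.
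\begin{enumerate}
\item[1.] The numerator is equivalent to $c_fh^\lambda|\log h|^n$, with $c_f>0$, $\lambda$ rational and $n\in\{0,\dots,d-1\}$, see \cite[Vol.~II, \S7]{AGV}. If $\partial\Omega$ is smooth and the global minima of $f|_{\partial\Omega}$ are non-degenerate, then \eqref{EK} reads
$$\E_x[\tau_\Omega]\sim\frac{c_fh^\lambda|\log h|^n}{(\pi h)^{(d-1)/2}}\Big(\sum_{z\in\mathscr P_{\rm sp}}\frac{|\nabla f(z)|\,e^{G(z)}}{\sqrt{\det\Hess f|_{\partial\Omega}(z)}}\Big)^{-1}e^{2H/h}.$$
For $\mu(f)=1$, this is the equivalent found in \cite{LMN}.
\item[2.] If $\mathscr P_{\rm sp}=\{z\}$, the field $\ell$ multiplies the reversible mean exit time by $e^{-G(z)}+o(1)$, whatever the order of contact between $\partial\Omega$ and $\{f=H\}$.
\item[3.] We obtain the leading term only. The complete expansion in powers of $h$ that \cite{LMN} gives in the non-degenerate case is not extended here.
\end{enumerate}

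Call $f$ \emph{admissible} if the conclusion of Theorem~\ref{t.main} holds for every smooth $\ell$ orthogonal to $\nabla f$. In two classes, we determine all admissible potentials.

\begin{theorem}\label{t.conv}
\textup{\textbf{[a]}} Let $d=2$ and let $f$ be real analytic near $0$. Then $f$ is admissible if and only if $\mu(f)<+\infty$. If $\mu(f)=+\infty$, there is a field $\ell$ for which $G=-\infty$ on a nonempty open set.

\textup{\textbf{[b]}} Let $d\ge2$ and let $f$ be a homogeneous polynomial of degree $m$. Then $f$ is admissible if and only if every homogeneous polynomial vector field of degree $m-1$ orthogonal to $\nabla f$ is divergence free.

In both cases, $f$ is admissible if and only if \Ab\ holds for every $\ell$.
\end{theorem}

The last result shows that a divergence of \eqref{G} can come with a change in the order of magnitude of the exit time. We use polar coordinates $(r,\theta)$ in $\R^2$, with $\partial_\theta=(-x_2,x_1)$. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants.

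\begin{theorem}\label{t.ex}
Let $d=2$ and $f=r^4/4$, and let $\Omega$ be the disc of center $(-1,0)$ and radius $2$. For $a>0$ and an integer $k\ge1$, let $\ell$ be the polynomial field $-\frac ak\,r^k\sin(k\theta)\,\partial_\theta$. Then, uniformly for $x$ in compact subsets of $\mathscr A_\Omega$,
$$e^{-\frac1{2h}}\,\E_x[\tau_\Omega]\ \begin{cases}\to\frac\pi2\,e^{a/(k-2)}&\text{if }k\ge3,\\[2pt]
\asymp h^{-a/4}&\text{if }k=2,\\[2pt]
=\exp\big(c_*a^{4/5}h^{-1/5}+O(|\log h|)\big)&\text{if }k=1,\end{cases}$$
where $c_*=\int_0^{+\infty}(\sqrt{s^6+2s}-s^3)\,ds$.
\end{theorem}

For $\ell=0$ the limit is $\pi/2$. For $k=2$, the condition \Ab\ holds with $\varepsilon=0$, so the range $\varepsilon>0$ is optimal. For $k=a=1$, the field and the disc are, after exchanging the coordinates, those of an example that \cite{LMN} considers with $f=r^2/2$.

\subsection{Related results}
The logarithmic asymptotics of exit times are due to Freidlin and Wentzell \cite{FW}. The factor $e^G$ appears in the work of Sheu, Day and Mikami on the stationary density \cite{Sh,Day,Mi}, and in the formal computations of Bouchet and Reygner \cite{BR}. Sharp exit times were obtained in \cite{LMN0} when $\div\ell=0$, and in \cite{LMN} without this restriction. Nectoux \cite{Ne} recently proved the Bouchet--Reygner formula for transitions through a saddle point in a non-Gibbsian double well. All these sharp results assume non-degenerate critical points.

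Degenerate critical points have been studied for reversible processes \cite{BG,ABM,AJV,De}. The closest work in this direction is that of Wang and Zhu \cite{WZ}, who treat reversible transitions between singular analytic wells. Their wells may be non-isolated, a case we do not consider. In the reversible setting the stationary density is explicit, so the question answered by Theorem~\ref{t.stat} below does not arise.

We borrow several classical ideas. Testing the exit problem against the stationary density goes back to Matkowsky and Schuss \cite{MS}, see also \cite{Day}, and the energy identity of Section~\ref{s.exit} is the one used in \cite{LMN}. Integrating an elliptic equation over the superlevel sets of its solution is the method of Maz'ya and Talenti \cite{Ta}. The algebraic part of Proposition~\ref{p.div} is a form of de Rham's division lemma, see \cite{Mo}.

Sections~\ref{s.stat} and~\ref{s.exit} reduce Theorem~\ref{t.main} to Theorem~\ref{t.stat}, which is proved in Sections~\ref{s.geo} and~\ref{s.proof}. Theorems~\ref{t.conv} and~\ref{t.ex} are proved in Section~\ref{s.sharp}. Everywhere, $h$ is small, and $c,C>0$ are constants independent of $h$. Drifts are cut off outside a large ball whenever diffusions are considered. We freely use that, on a bounded time interval, such a diffusion converges in probability to the flow of its drift, uniformly in the initial point.

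\section{The stationary distribution}\label{s.stat}

\subsection{Definition and comparison principle}
Fix $E>\max_{\overline\Omega}f$. The set $M=\{f\le E\}$ is compact and connected, with smooth boundary and outward normal $n$. Let $\mathcal L_h=\frac h2\Delta+b\cdot\nabla$. The process \eqref{sde}, normally reflected on $\partial M$, has a unique invariant probability density $p_h$. It is smooth and positive on $M$, and the field $\frac h2\nabla p_h-bp_h$ is divergence free and tangent to $\partial M$. Define $u_h$ by
$$p_h=Z_h^{-1}e^{u_h}\omega_h,\qquad\omega_h=e^{-2f/h},\qquad Z_h=\int_M\omega_h.$$
Since $\ell$ is tangent to the level sets of $f$, we get
\begin{equation}\label{divform}
\div\Big(e^{u_h}\omega_h\big(\tfrac h2\nabla u_h+\ell\big)\Big)=0\ \text{ in }M,\qquad\partial_nu_h=0\ \text{ on }\partial M.
\end{equation}
The first equation is equivalent to $\mathcal N_h(u_h)=0$, where
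$$\mathcal N_h(v)=\tfrac h2(\Delta v+|\nabla v|^2)+b^*\cdot\nabla v+\div\ell.$$
It is also equivalent to
\begin{equation}\label{linear}
\big(\tfrac h2\Delta+b^*\cdot\nabla+\div\ell\big)e^{u_h}=0.
\end{equation}

\begin{lemma}\label{l.comp}
Let $D\ne M$ be a nonempty relatively open subset of $M$, and let $v$ be smooth near $\overline D$. If $\mathcal N_h(v)\le0$ in $D$ and $\partial_nv>0$ on $D\cap\partial M$, then $\max_{\overline D}(u_h-v)$ is attained on $\overline D\setminus D$. If both inequalities are reversed, the same holds for the minimum.
\end{lemma}

\begin{proof}
The function $g=u_h-v$ satisfies $\frac h2\Delta g+(b^*+\frac h2\nabla(u_h+v))\cdot\nabla g\ge0$, so the weak maximum principle applies. The maximum is not attained on $D\cap\partial M$, where $\partial_ng<0$. The other case is symmetric.
\end{proof}

\subsection{Estimates valid for every well}

\begin{lemma}\label{l.rough}
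\textup{\textbf{[a]}} For each $s\in(0,E)$, there is $C_s$ such that, on $M$,
$$\min_{\{f\le s\}}u_h-C_s\le u_h\le\max_{\{f\le s\}}u_h+C_s.$$
\textup{\textbf{[b]}} One has $hu_h\to0$, and hence $p_h=e^{-(2f+o(1))/h}$, uniformly on $M$.

\noindent\textup{\textbf{[c]}} One has $h\nabla u_h\to0$ uniformly on compact subsets of the interior $\mathring M$.
\end{lemma}

\begin{proof}
We have $\mathcal N_h(\pm Kf)=\mp K|\nabla f|^2+\div\ell+O(h)$. For $K$ large, Lemma~\ref{l.comp} with $D=M\cap\{f>s\}$ gives \textbf{[a]}.

By \eqref{linear}, the positive function $y\mapsto e^{u_h(x+hy)}$ solves an equation with principal part $\frac12\Delta$ and uniformly smooth coefficients. Harnack's inequality and interior estimates \cite{GT} give $|\nabla u_h|\le C/h$ on compact subsets of $\mathring M$. The sets $\{f\le s\}$ shrink to $\{0\}$ as $s\to0$, so \textbf{[a]} implies $h\osc_Mu_h\to0$. Since $\int_Mp_h=1$, the function $u_h$ vanishes somewhere. As $h\log Z_h\to0$, this proves \textbf{[b]}.

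For \textbf{[c]} we use Bernstein's method. Put $v=hu_h$ and
\begin{equation}\label{adj}
\mathcal L_h^\dag=\tfrac h2\Delta+(b^*+h\nabla u_h)\cdot\nabla.
\end{equation}
Let $\chi\in\mathcal C_c^\infty(\mathring M)$, and let a subscript $e$ denote differentiation along a unit vector $e$. Differentiating $h\mathcal N_h(u_h)=0$ twice gives, on the support of $\chi$,
$$\mathcal L_h^\dag v_{ee}=-|\nabla v_e|^2-2b^*_e\cdot\nabla v_e-b^*_{ee}\cdot\nabla v-h(\div\ell)_{ee}\le C-\tfrac12v_{ee}^2.$$
At a negative minimum of $\chi^2v_{ee}$, one has $\chi\nabla v_{ee}=-2v_{ee}\nabla\chi$, and therefore
$$0\le\mathcal L^\dag_h(\chi^2v_{ee})\le C-\tfrac12\chi^2v_{ee}^2+C|v_{ee}|.$$
Multiplying by $\chi^2$, we get $\chi^2v_{ee}\ge-C$. Taylor's formula now gives $|\nabla v|\le2\delta^{-1}\max_M|v|+C\delta$ on a given compact subset of $\mathring M$, for every small $\delta>0$. We conclude by \textbf{[b]}.
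\end{proof}

\subsection{Sharp asymptotics}
The heart of the paper is the following statement.

\begin{theorem}\label{t.stat}
Assume \Ab. Then \eqref{G} converges absolutely and uniformly on $M$, and $u_h\to G$ uniformly on compact subsets of $\mathring M$.
\end{theorem}

\section{From the stationary distribution to the mean exit time}\label{s.exit}

The next proposition uses only \Ap\ and \Az. Since $Z_h\sim\int_\Omega\omega_h$ and $E$ can be taken arbitrarily large, Theorem~\ref{t.main} follows from it, together with Theorem~\ref{t.stat} and Proposition~\ref{p.div}.

\begin{proposition}\label{p.flux}
Uniformly for $x$ in compact subsets of $\mathscr A_\Omega$,
$$\E_x[\tau_\Omega]\int_{\partial\Omega}|\nabla f|\,p_h\,d\sigma\longrightarrow1.$$
\end{proposition}

\begin{proof}
Let $w(x)=\E_x[\tau_\Omega]$ and $W=\max w$. A $\mathcal C^1$ domain satisfies an exterior cone condition. Thus $w\in\mathcal C^\infty(\Omega)\cap\mathcal C(\overline\Omega)$, $\mathcal L_hw=-1$ in $\Omega$, and $w=0$ on $\partial\Omega$.

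\smallskip\noindent\textbf{Step 1: a boundary identity.}
Choose $\rho\in\mathcal C^1(\R^d)$, constant near infinity, positive in $\Omega$, negative outside $\overline\Omega$, and with $\nabla\rho\ne0$ on $\partial\Omega$. Let $\rho_h$ be its convolution with an even mollifier at scale $h$. Since $\nabla\rho$ is uniformly continuous, we have uniformly
\begin{equation}\label{rho}
\rho_h=\rho+o(h),\qquad\nabla\rho_h=\nabla\rho+o(1),\qquad h\Delta\rho_h=o(1).
\end{equation}
Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $\vartheta_h=\vartheta(\rho_h/h)$ belongs to $\mathcal C^\infty_c(\Omega)$. The formal adjoint of $\mathcal L_h$ sends $p_h\vartheta_h$ to $p_h\mathcal L^\dag_h\vartheta_h$. By Lemma~\ref{l.rough}\,\textbf{[b]},
\begin{equation}\label{test}
1+o(1)=\int_\Omega p_h\vartheta_h=-\int_\Omega w\,p_h\,\mathcal L_h^\dag\vartheta_h.
\end{equation}

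Choose a smooth field $V$ with $V\cdot\nabla\rho>0$ on $\partial\Omega$, and put $e=V/(V\cdot\nabla\rho)$. The map $(z,s)\mapsto z+sV(z)$ gives $\mathcal C^1$ collar coordinates near $\partial\Omega$. After rescaling $s$, the support of $\mathcal L_h^\dag\vartheta_h$ is covered by the points $x=z+ht\,e(z)$ with $(z,t)\in\partial\Omega\times[0,3]$. By \eqref{rho} and Lemma~\ref{l.rough}\,\textbf{[c]}, we have uniformly
$$\frac{\rho_h(x)}h=t+o(1),\qquad dx=\frac{h(1+o(1))}{|\nabla\rho(z)|}\,dt\,d\sigma(z),\qquad \frac{p_h(x)}{p_h(z)}=\exp\big(-2t\,(e\cdot\nabla f)(z)+o(1)\big).$$
Hence \eqref{test} becomes
\begin{equation}\label{jh}
1+o(1)=W\int_{\partial\Omega}j_h\,p_h\,d\sigma,
\end{equation}
where, with $e$, $\nabla f$, $\nabla\rho$ and $b^*$ evaluated at $z$,
$$j_h(z)=-\int_0^3\frac{w(z+hte)}W\,\exp(-2t\,e\cdot\nabla f)\,\frac{\frac12|\nabla\rho|^2\vartheta''(t)+b^*\cdot\nabla\rho\ \vartheta'(t)}{|\nabla\rho|}\,dt+o(1).$$
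The functions $j_h$ are uniformly bounded. In particular, $W\ge e^{(2H-o(1))/h}$.

\smallskip\noindent\textbf{Step 2: leveling.}
Let $\mathsf B_0\subset\{f\le H/2\}$ be a closed ball centered at $0$. Take a smooth function $\Theta$ which vanishes near $(-\infty,0]$, with $0\le\Theta''\le1$ and $\Theta''=1$ on $w(\mathsf B_0)$. Since $\Theta(w)\in\mathcal C^\infty_c(\Omega)$, one has $\int p_h\mathcal L_h(\Theta(w))=0$. This gives
$$\frac h2\int_{\mathsf B_0}|\nabla w|^2p_h\le\int_\Omega\Theta'(w)\,p_h\le W,$$
so that $\int_{\mathsf B_0}|\nabla w/W|^2\le e^{-(H-o(1))/h}$. Interior estimates at scale $h$ give $|\nabla w|\le CW/h$ on $\mathsf B_0$. Thus $\nabla w/W\to0$ in $L^{2d}(\mathsf B_0)$, and $\osc_{\mathsf B_0}w=o(W)$ by Morrey's inequality.

Fix $T$ such that $\varphi_T(\overline\Omega)$ lies in the interior of $\mathsf B_0$. The Markov property at time $T$ gives $w(x)=w(0)\PP_x(\tau_\Omega>T)+o(W)$ uniformly in $\Omega$. Taking the maximum over $x$ shows that $w(0)\sim W$. Therefore
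\begin{equation}\label{level}
w(x)/W=\PP_x(\tau_\Omega>T)+o(1)\quad\text{uniformly in }\Omega.
\end{equation}
In particular, $w/W\to1$ uniformly on compact subsets of $\mathscr A_\Omega$.

\smallskip\noindent\textbf{Step 3: the boundary layer.}
Let $z_h\in\partial\Omega$ tend to $z\in\mathscr P_{\rm sp}$. At $z$, one has $\nabla f=-\kappa\nabla\rho$ with $\kappa>0$. Hence $b\cdot\nabla\rho=b^*\cdot\nabla\rho=\kappa|\nabla\rho|^2$ there. Fix $t\in(0,3]$ and put $x_h=z_h+ht\,e(z_h)$. We claim that
\begin{equation}\label{layer}
\PP_{x_h}(\tau_\Omega\le T)\to e^{-2\kappa t}.
\end{equation}

Let $\kappa'>0$ with $\kappa'\ne\kappa$, and let $g=e^{-2\kappa'\rho_h/h}$. Then $g\le2$ on $\overline\Omega$, $g=1+o(1)$ on $\partial\Omega$, and
$$\mathcal L_hg=\frac{2\kappa'}h\,g\,\Big(\kappa'|\nabla\rho_h|^2-b\cdot\nabla\rho_h-\frac h2\Delta\rho_h\Big).$$
By \eqref{rho}, this has the sign of $\kappa'-\kappa$ in a fixed open ball $U$ centered at $z$. Choose $T_0\in(0,T)$ such that $\varphi_s(z)\in U$ for $0\le s\le T_0$. Let $S$ be the minimum of $T_0$, $\tau_\Omega$ and $\tau_U$.

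The orbit $\varphi_s(z)$ lies in $\{f<H\}\subset\Omega$ for $s>0$. So, outside an event of probability $o(1)$, one of two things happens: either $S=\tau_\Omega\le T_0$ and $g(X_S)=1+o(1)$, or $\tau_\Omega>T$ and $g(X_S)=o(1)$. It follows that $\E_{x_h}[g(X_S)]=\PP_{x_h}(\tau_\Omega\le T)+o(1)$. By It\^o's formula, $\E_{x_h}[g(X_S)]-g(x_h)$ has the sign of $\kappa'-\kappa$. Since $g(x_h)\to e^{-2\kappa't}$, letting $\kappa'\to\kappa$ from both sides proves \eqref{layer}.

By \eqref{level}, \eqref{layer} and dominated convergence,
$$j_h(z_h)\to-|\nabla\rho(z)|\int_0^3(e^{2\kappa t}-1)\big(\tfrac12\vartheta''+\kappa\vartheta'\big)dt=\kappa|\nabla\rho(z)|=|\nabla f(z)|.$$
By Lemma~\ref{l.rough}\,\textbf{[b]}, the probability measure on $\partial\Omega$ proportional to $p_hd\sigma$ gives mass $1-o(1)$ to each neighborhood of $\mathscr P_{\rm sp}$. We may thus replace $j_h$ by $|\nabla f|$ in \eqref{jh}. Step 2 then concludes the proof.
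\end{proof}

\section{Local structure of a degenerate well}\label{s.geo}

\subsection{Division by the gradient}
If $Y$ is a vector field orthogonal to $\nabla f$, then on $\R^d\setminus\{0\}$
\begin{equation}\label{AY}
Y=A[Y]\nabla f,\qquad\text{where}\quad A[Y]=\frac{Y\,(\nabla f)^{\mathsf T}-(\nabla f)\,Y^{\mathsf T}}{|\nabla f|^2}.
\end{equation}
Moreover, for any smooth antisymmetric matrix field $A$, the vector field defined by $\beta_j=\sum_i\partial_iA_{ij}$ satisfies
\begin{equation}\label{beta}
\div\beta=0,\qquad\div(A\nabla f)=\beta\cdot\nabla f.
\end{equation}

\begin{proposition}\label{p.div}
Assumption \Am\ implies \Ab\ with $\varepsilon=1$.
\end{proposition}

\begin{proof}
By Tougeron's theorem \cite[Vol.~I, \S6]{AGV}, a smooth germ of finite Milnor number is a polynomial in a suitable smooth chart. By \eqref{beta}, it remains to write $\ell=A\nabla f$ near $0$, with $A$ smooth and antisymmetric.

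By Nakayama's lemma, the ideal $(\partial_1f,\dots,\partial_df)$ of $\mathscr E$ contains all monomials of some degree $n$. This has two consequences. First, $|\nabla f|\ge c|x|^n$ near $0$. Second, the Taylor series of the $\partial_jf$ form a system of parameters of the regular local ring $\R[[x]]$. They are therefore a regular sequence, and their first Koszul homology vanishes \cite[Theorems 16.5 and 17.4]{Ma}.

Consequently, $\ell\cdot\nabla f=0$ implies that $\ell=\hat A\nabla f$ at the level of Taylor series, with $\hat A$ antisymmetric. By Borel's lemma, $\hat A$ is the Taylor series of a smooth antisymmetric field $A_1$. The field $Y=\ell-A_1\nabla f$ is flat at $0$ and orthogonal to $\nabla f$. Since $|\nabla f|\ge c|x|^n$, the matrix $A[Y]$ extends smoothly to $0$. We take $A=A_1+A[Y]$.
\end{proof}

\subsection{Cells on which the potential is convex}
We use Hironaka's theorem \cite{Hi} in the following form, see \cite[Theorem 2.3]{Wa}. Let $F\not\equiv0$ be real analytic near $0\in\R^d$, with $F(0)=0$. There exist an arbitrarily small open neighborhood $U$ of $0$, a real analytic manifold $\widetilde U$ of dimension $d$, and a proper analytic map $\pi:\widetilde U\to U$ with two properties:
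\begin{itemize}
\item $\pi$ is an analytic diffeomorphism above $U\setminus F^{-1}(0)$;
\item each zero of $F\circ\pi$ is the center of a chart in which both $F\circ\pi$ and $\det D\pi$ are a monomial times a non-vanishing analytic function.
\end{itemize}

\begin{proposition}\label{p.cells}
Assume that $f$ is analytic in a smooth chart around $0$. There are countably many smooth embeddings $\Phi_i:[0,1]^d\to\mathring M\setminus\{0\}$ with images $Q_i$, numbers $r_i>0$, and constants $N,C$, such that:
\begin{enumerate}
\item[\textup{\textbf{[a]}}] the $Q_i$ cover a punctured neighborhood of $0$, and no point lies in more than $N$ of them;
\item[\textup{\textbf{[b]}}] $C^{-1}r_i\le|\Phi_i|\le Cr_i$, $\ \|D\Phi_i\|\le Cr_i$, and $\max|\det D\Phi_i|\le C\min|\det D\Phi_i|$;
\item[\textup{\textbf{[c]}}] each $f\circ\Phi_i$ is convex;
\item[\textup{\textbf{[d]}}] $\sum_ir_i^\delta<+\infty$ for every $\delta>0$.
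\end{enumerate}
Moreover, for some $\gamma\in(0,1)$, the \L ojasiewicz inequalities
\begin{equation}\label{loj}
|x|\le Cf(x)^\gamma,\qquad f(x)\le C|x|\,|\nabla f(x)|
\end{equation}
hold on $M$.
\end{proposition}

\begin{proof}
The statement is invariant under a smooth local change of coordinates fixing $0$, so we may assume that $f$ is analytic. Apply Hironaka's theorem to $F=|x|^2f$, which vanishes only at $0$. Consider one of the charts $y$, centered at a point of $\pi^{-1}(0)$.

By unique factorization of analytic germs, $f\circ\pi$ and $|\pi|^2$ are each a monomial times a unit. They are nonnegative and have the same zeros. So the exponents are even, the units are positive, and the same variables occur in both monomials, say $y_1,\dots,y_k$. Absorbing a unit into $y_1$, we get on a small cube $\{\max_j|y_j|\le\delta_0\}$
$$f\circ\pi=\prod_{j\le k}y_j^{2a_j},\qquad|\pi|\asymp\prod_{j\le k}|y_j|^{c_j},\qquad|\det D\pi|\asymp\prod_{j\le k}|y_j|^{e_j},$$
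with integers $a_j,c_j\ge1$ and $e_j\ge0$. No other variable occurs in the Jacobian, because $\pi$ is a local diffeomorphism outside $\pi^{-1}(0)$. The second relation forces each component of $\pi$ to be divisible by $\prod_{j\le k}y_j^{c_j}$. Hence
\begin{equation}\label{Dpi}
|y_j\partial_j\pi|\le C|\pi|\quad(j\le k),\qquad|\partial_j\pi|\le C|\pi|\quad(j>k).
\end{equation}

For $n\in\N^k$ and each choice of $k$ signs, set $\Phi(\zeta)=\pi(y(\zeta))$ for $\zeta\in[0,1]^d$, where
$$y_j(\zeta)=\pm\delta_0e^{-n_j-\zeta_j}\quad(j\le k),\qquad y_j(\zeta)=\delta_0(2\zeta_j-1)\quad(j>k).$$
Attach to $\Phi$ the number $r=\exp(-\sum_{j\le k}c_jn_j)$. Since $\pi$ is proper, finitely many of the cubes cover the preimage of a neighborhood of $0$. Let $(\Phi_i,r_i)$ enumerate the pairs coming from these cubes.

Items \textbf{[a]} and \textbf{[d]} hold by construction. Item \textbf{[b]} follows from the monomial forms and \eqref{Dpi}. The function $f\circ\Phi$ is a positive multiple of $\exp(-2\sum_{j\le k}a_j\zeta_j)$, which gives \textbf{[c]}. It also gives $f\circ\Phi\le|\nabla(f\circ\Phi)|\le Cr\,|\nabla f|\circ\Phi$, which is the second inequality in \eqref{loj} near $0$. The first one holds near $0$ as soon as $\gamma\le c_j/(2a_j)$ for all $j$ and all cubes. Away from $0$, both follow by compactness.
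\end{proof}

\section{Proof of Theorem \ref{t.stat}}\label{s.proof}

Throughout this section we assume \Ab, and we write $u=u_h$ and $\omega=\omega_h$.

\begin{remark}
Near $0$, the drift $b+\frac h2\beta$ preserves the Gibbs measure. One might therefore try to treat $\frac h2\beta\cdot\nabla$ as a perturbation, by means of a spectral gap. However, a degenerate well can contain narrow bottlenecks. Take
$$f=(x_1^2+\dots+x_4^2-x_5^2)^2+x_1^{14}+\dots+x_5^{14}\quad\text{in }\R^5.$$
Then $Z_h\ge ch^{5/7}$, while $\int_{\{|x_5|\le h^{1/4}\}}\omega\le Ch^{5/4}$. Testing with $h^{-1/4}x_5$ truncated at $\pm1$ shows that the reversible generator has a gap $O(h^{29/28})$, which is smaller than $h$. The argument below uses no information on how the cells are connected to each other.
\end{remark}

\subsection{Oscillation at the bottom of the well}
Let $I(m)=-m\log m-(1-m)\log(1-m)$. For a probability measure $\nu$ on $[0,1]^d$ with log-concave density, and a Lipschitz function $g$, one has
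\begin{equation}\label{iso}
\int_\R I\big(\nu(g>t)\big)\,dt\le2\sqrt d\int|\nabla g|\,d\nu.
\end{equation}
This is a weak form of an isoperimetric inequality of Bobkov \cite{Bo}, and we recall the argument. For a closed subset $S$ of the cube, the closed $\delta\sqrt d$-neighborhood of $S$ contains $(1-\delta)S+\delta[0,1]^d$. By log-concavity, it has measure at least $\nu(S)^{1-\delta}$. The Minkowski content of $S$ is thus at least $-\nu(S)\log\nu(S)/\sqrt d$. The coarea inequality, applied to $g$ and to $-g$, gives \eqref{iso}.

\begin{proposition}\label{p.osc}
The oscillation of $u_h$ on $\{f\le h^{1/3}\}$ tends to $0$.
\end{proposition}

\begin{proof}
Let $\mathsf B$ be the smallest closed ball centered at $0$ which contains $\{f\le h^{1/3}\}$. Its radius lies between $ch^{1/6}$ and $Ch^{\gamma/3}$. Put
$$s=\max_{\mathsf B}f,\qquad\eta=e^{-3s/h},\qquad J=\big[\min_{\mathsf B}u+h,\ \max_{\mathsf B}u-h\big].$$
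Then $h^{1/3}\le s\le Ch^{2\gamma/3}$. In particular, $\eta\to0$, and $e^{-c/h}=o(\eta^2)$ for every fixed $c>0$. We have to show that the length $|J|$ of the possibly empty interval $J$ tends to $0$.

Let $\chi\in\mathcal C_c^\infty(\mathring M)$ be a fixed cutoff equal to $1$ near $0$, supported in the neighborhood given by \Ab. Let $q(x)=C_0|x|^{\varepsilon-1}$, with $C_0$ such that $q\ge\max(1,|\chi\beta|)$ on $M\setminus\{0\}$. By Sard's theorem, almost every $t$ differs from $u(0)$ and is a regular value of both $u$ and $u|_{\partial M}$. For such $t$, set
$$P(t)=\int_{\{u=t\}}q\,\omega\,d\sigma,\qquad D(t)=\int_{\{u=t\}}\frac{q^2\,\omega}{|\nabla u|}\,d\sigma.$$
Let $P_i(t)$ and $D_i(t)$ be the same integrals restricted to $Q_i$.

\smallskip\noindent\textbf{Step 1: the equation on a level set.}
We show that
\begin{equation}\label{PD}
\eta\le P(t)\le2D(t)\quad\text{for almost every }t\in J.
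\end{equation}
Since $|\nabla u|\le C/h$ on $\mathsf B$, both $\mathsf B\cap\{u>t\}$ and $\mathsf B\cap\{u<t\}$ have volume at least $ch^{2d}$. The relative isoperimetric inequality in a ball gives $P(t)\ge ch^{2d-2}e^{-2s/h}\ge\eta$.

Next, integrate \eqref{divform} over $\{u>t\}$. The boundary $\partial M$ does not contribute, and $e^u$ is constant on $\{u=t\}$. With $n=-\nabla u/|\nabla u|$, we obtain
$$\frac h2\int_{\{u=t\}}|\nabla u|\,\omega\,d\sigma=\int_{\{u=t\}}\omega\,\ell\cdot n\,d\sigma=\int_{\{u>t\}}\omega\div\ell.$$
By \Ab, one has $\frac2h\omega\div\ell=-\div(\omega\chi\beta)+O(e^{-c/h})$ uniformly on $M\setminus\{0\}$. The flux of $\omega\chi\beta$ through the sphere $\{|x|=r\}$ is $O(r^{d-2+\varepsilon})$, which tends to $0$ with $r$. The divergence theorem therefore gives
$$\int_{\{u=t\}}|\nabla u|\,\omega\,d\sigma\le P(t)+Ce^{-c/h}\le2P(t).$$
By the Cauchy--Schwarz inequality, $P(t)^2\le2P(t)D(t)$. This proves \eqref{PD}.

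\smallskip\noindent\textbf{Step 2: estimates in one cell.}
Let $\nu_i$ be the probability measure on $[0,1]^d$ with density proportional to $\omega\circ\Phi_i$. It is log-concave by Proposition~\ref{p.cells}\,\textbf{[c]}. Put
$$V_i=\int_{Q_i}\omega,\qquad m_i(t)=\nu_i(u\circ\Phi_i>t).$$
By Proposition~\ref{p.cells}\,\textbf{[b]}, one has $\int_{Q_i}g\,\omega\asymp V_i\int g\circ\Phi_i\,d\nu_i$ for $g\ge0$, uniformly in $i$ and $h$. For $t<t'$, the coarea formula then gives
\begin{align*}
\int_t^{t'}D_i&\le\int_{Q_i\cap\{t<u\le t'\}}q^2\omega\le Cr_i^{2\varepsilon-2}V_i\,\big(m_i(t)-m_i(t')\big),\\
\int_t^{t'}P_i&=\int_{Q_i\cap\{t<u<t'\}}q\,|\nabla u|\,\omega\ge cr_i^{\varepsilon-2}V_i\int_{\{t<u\circ\Phi_i<t'\}}|\nabla(u\circ\Phi_i)|\,d\nu_i.
\end{align*}
By \eqref{iso}, applied to $u\circ\Phi_i$ truncated at $t$ and $t'$, the last integral is at least $c\int_t^{t'}I(m_i)$. Differentiating, we find that for almost every $t$ and all $i$,
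\begin{equation}\label{cell}
D_i(t)\le Cr_i^{2\varepsilon-2}V_i\,|m_i'(t)|,\qquad P_i(t)\ge cr_i^{\varepsilon-2}V_i\,I(m_i(t)).
\end{equation}
Since $m_i$ is monotone, we also have, for every Borel function $g\ge0$,
\begin{equation}\label{mono}
\int_\R g(m_i(t))\,|m_i'(t)|\,dt\le\int_0^1g(m)\,dm.
\end{equation}

\smallskip\noindent\textbf{Step 3: summation over the cells.}
Let $\mathscr I$ be the set of $i$ such that $Q_i$ meets $\{f\le3s\}$. These cells cover $\{0<f\le3s\}$, and they satisfy $r_i\le Cs^\gamma$ by \eqref{loj}. Put $m_*=e^{-1/h}$ and
$$\mathscr I(t)=\{i\in\mathscr I,\ m_*<m_i(t)<1-m_*\}.$$
Then $D(t)\le\sum_{i\in\mathscr I(t)}D_i(t)+\widetilde D(t)$, where
$$\widetilde D(t)=\int_{\{u=t,\ f>3s\}}\frac{q^2\omega}{|\nabla u|}\,d\sigma+\sum_{i\in\mathscr I\setminus\mathscr I(t)}D_i(t).$$
Note that $q^2$ is integrable on $M$ because $d\ge2$, and that $V_i\le Cr_i^d$. By the coarea formula, \eqref{cell}, \eqref{mono} and Proposition~\ref{p.cells}\,\textbf{[d]},
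$$\int_\R\widetilde D\le Ce^{-6s/h}+Cm_*\sum_ir_i^{d-2+2\varepsilon}\le C\eta^2.$$
Hence $\widetilde D\le\eta/4$ outside a set of measure at most $C\eta$.

For almost every $t\in J$ outside this set, \eqref{PD} gives $0<P(t)\le4\sum_{i\in\mathscr I(t)}D_i(t)$. On the other hand, $\sum_iP_i(t)\le NP(t)<+\infty$. So there is some $i\in\mathscr I(t)$ with $P_i(t)\le4ND_i(t)$. For this $i$, \eqref{cell} gives
$$1\le Cr_i^\varepsilon\,\frac{|m_i'(t)|}{I(m_i(t))}.$$
The mass $V_i$ has cancelled. We bound the right-hand side by its sum over $\mathscr I(t)$, integrate in $t$, and use \eqref{mono}:
$$|J|\le C\eta+C\sum_{i\in\mathscr I}r_i^\varepsilon\int_{m_*}^{1-m_*}\frac{dm}{I(m)}\le C\eta+Cs^{\gamma\varepsilon/2}\,|\log h|\,\sum_ir_i^{\varepsilon/2}.$$
This tends to $0$.
\end{proof}

\subsection{Propagation away from the bottom}
Put $\alpha=\gamma\varepsilon\in(0,1)$. Near $0$, \Ab\ and \eqref{loj} give
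$$|\div\ell|\le C|x|^{\varepsilon-1}|\nabla f|\le C|x|^\varepsilon|\nabla f|^2/f.$$
Hence $\div\ell(0)=0$, and for some $K>0$,
\begin{equation}\label{divl}
|\div\ell|\le K\alpha f^{\alpha-1}|\nabla f|^2\quad\text{on }M\setminus\{0\}.
\end{equation}
Along $\psi_t$, the right-hand side equals $-K\frac d{dt}f^\alpha$. Therefore
\begin{equation}\label{tail}
\int_T^{+\infty}|\div\ell(\psi_t(x))|\,dt\le Kf(\psi_T(x))^\alpha\quad\text{for }x\in M.
\end{equation}
This proves the first assertion of Theorem~\ref{t.stat}.

Let $v=2Kf^\alpha$. By \eqref{loj}, $|\nabla f|\ge cf$ on $M$. On $M\cap\{f\ge h^{1/3}\}$, it follows that
$$h\big(|\Delta v|+|\nabla v|^2\big)\le Cf^{\alpha-1}|\nabla f|^2\Big(\frac h{|\nabla f|^2}+\frac hf\Big)\le Ch^{1/3}f^{\alpha-1}|\nabla f|^2.$$
Since $b^*\cdot\nabla v=-2K\alpha f^{\alpha-1}|\nabla f|^2$, we get $\mathcal N_h(v)\le0\le\mathcal N_h(-v)$ on this set from \eqref{divl}. Lemma~\ref{l.comp} and Proposition~\ref{p.osc} then give
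$$|u_h-u_h(0)|\le2Kf^\alpha+o(1)\quad\text{uniformly on }M.$$
The probability measures $Z_h^{-1}\omega_hdx$ converge to the Dirac mass at $0$, and $e^{u_h}$ has integral $1$ against them. So $u_h(0)\to0$, and
\begin{equation}\label{bound}
|u_h|\le2Kf^\alpha+o(1)\quad\text{uniformly on }M.
\end{equation}

Finally, let $Y$ solve $dY_t=b^*(Y_t)dt+\sqrt h\,dB_t$ with $Y_0=x$. Fix $T>0$ and $E'<E$, and let $S$ be the minimum of $T$ and the hitting time of $\partial M$. By \eqref{linear} and It\^o's formula,
$$e^{u_h(x)}=\E\Big[\exp\Big(u_h(Y_S)+\int_0^S\div\ell(Y_t)\,dt\Big)\Big].$$
The random variable on the right is bounded uniformly in $h$, by \eqref{bound}. For $x\in\{f\le E'\}$, the orbit $\psi_t(x)$ stays in $\{f\le E'\}$, and $Y$ converges to it on $[0,T]$. Thus, uniformly in such $x$,
$$\Big|u_h(x)-\int_0^T\div\ell(\psi_t(x))\,dt\Big|\le2Kf(\psi_T(x))^\alpha+o(1).$$
We let $h\to0$, then $T\to+\infty$, and use \eqref{tail}. This proves Theorem~\ref{t.stat}, and with it Theorem~\ref{t.main}.\qed

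\section{On the assumptions \Am\ and \Ab}\label{s.sharp}

\subsection{Proof of Theorem \ref{t.conv}}
\emph{Proof of} \textbf{[a]}. By Theorem~\ref{t.main} and Proposition~\ref{p.div}, only the case $\mu(f)=+\infty$ remains. The ring $\R\{x_1,x_2\}$ of analytic germs is factorial of dimension two. Two coprime germs therefore generate an ideal containing a power of the maximal ideal. So $\partial_1f$ and $\partial_2f$ are not coprime: $\nabla f=gF$ near $0$, with $g$ and $F=(F_1,F_2)$ analytic and $g(0)=0$.

By \Az, $g$ has no other zero near $0$. We may thus assume that $g\ge0$, and its order of vanishing $k$ is at least $2$. Let $m$ be the order of $f$, and put $n=m-1-k$. After a rotation, the lowest order terms of $f$ and $g$ are both positive at $(1,0)$. For small $\delta,s>0$, consider
$$\Gamma=\{x_1>0,\ |x_2|<\delta x_1,\ f<s\}.$$
In $\Gamma$, one has $f\asymp x_1^m$, $F_1\asymp x_1^n$ and $|F|+x_1\|DF\|\le Cx_1^n$, with constants independent of $\delta$ and $s$.

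Let $\ell=x_2(F_2,-F_1)$ near $0$, extended by a cutoff. It is orthogonal to $\nabla f$. For $\delta$ small, we have in $\Gamma$
$$\div\ell=-F_1+x_2(\partial_1F_2-\partial_2F_1)\le-cx_1^n.$$
The function $y=x_2/x_1$ satisfies
$$b^*\cdot\nabla y=-y(F_1+yF_2)+O(x_1^{n+1}).$$
So, for $\delta$ and then $s$ small, $b^*$ points into $\Gamma$ on the sides $y=\pm\delta$, and $\Gamma$ is forward invariant under $\psi_t$. Along an orbit in $\Gamma$,
$$-\frac d{dt}\log f=\frac{|\nabla f|^2}f\le Cx_1^{m-2}\le Cx_1^n\le-C\div\ell.$$
Since $\log f\to-\infty$ along the orbit, $G=-\infty$ on $\Gamma$.

\smallskip\noindent\emph{Proof of} \textbf{[b]}. Suppose that $f$ is admissible. Let $\ell$ be a homogeneous polynomial field of degree $m-1$ orthogonal to $\nabla f$. By scaling, $G(\lambda x)=G(x)$ for $\lambda>0$. As $G$ is continuous at $0$, it is constant. Hence $\div\ell=-\frac d{dt}\big|_{t=0}G\circ\psi_t=0$.

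Conversely, assume the stated condition, and let $\ell$ be any smooth field orthogonal to $\nabla f$. Each homogeneous term $\ell_n$ of its Taylor series is orthogonal to $\nabla f$. If $k=m-1-n\ge1$, the fields $x_j^k\ell_n$ are divergence free for all $j$. This gives $k\ell_n=-(\div\ell_n)\,x$. Since $x\cdot\nabla f=mf>0$ for $x\ne0$, we get $\ell_n=0$.

Thus $\ell=\ell_{m-1}+Y$, where $\div\ell_{m-1}=0$, and $Y$ is orthogonal to $\nabla f$ and vanishes to order $m$. As $|\nabla f|\asymp|x|^{m-1}$, the first derivatives of $A[Y]$ are bounded near $0$. By \eqref{AY} and \eqref{beta}, \Ab\ holds with $\varepsilon=1$.\qed

\subsection{Proof of Theorem \ref{t.ex}}
Here $\div\ell=-ar^k\cos k\theta$, $H=1/4$, and $\mathscr P_{\rm sp}=\{z\}$ with $z=(1,0)$. We take $\theta\in(-\pi,\pi]$. On $\partial\Omega$, one has $1\le r\le3$ and $f\ge\frac14+c\theta^2$. Near $z$, $f=\frac14+\frac14s^2+O(s^4)$ in terms of the arc length $s$ on $\partial\Omega$. Taking $M=\{r\le4\}$, we get
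\begin{equation}\label{lap}
Z_h\sim\pi\sqrt{\pi h/2},\qquad\int_{\partial\Omega}|\nabla f|\,\omega_h\,d\sigma\sim\sqrt{2\pi h}\;e^{-\frac1{2h}}.
\end{equation}
The matrix $A[\ell]$ is homogeneous of degree $k-2$, so the field $\beta$ of \eqref{beta} is $O(r^{k-3})$.

\smallskip\noindent\textbf{The case $k\ge3$.}
Theorem~\ref{t.main} applies. The orbit $\psi_t(z)$ stays on the axis $\theta=0$, with $\dot r=-r^3$. Hence $G(z)=-a\int_0^1r^{k-3}dr=-a/(k-2)$, and \eqref{lap} gives the result.

\smallskip\noindent\textbf{Preliminaries for $k\in\{1,2\}$.}
By Proposition~\ref{p.flux}, it is enough to estimate $u_h$ on $\partial\Omega$. We shall apply Lemma~\ref{l.comp} with
$$\mathcal N_h(v)=\tfrac h2(\Delta v+|\nabla v|^2)-r^3\partial_rv-\tfrac ak\,r^k\sin k\theta\ \partial_\theta v-ar^k\cos k\theta.$$
Integrating \eqref{divform} over centered discs shows that the mean of $e^{u_h}$ on the circle of radius $r$ does not depend on $r$. Since $\int_Mp_h=1$, this mean is $1$. As $|\nabla u_h|\le C/h$ on $\{r\le1\}$, we deduce that $e^{u_h}\le C/h$ there. By Lemma~\ref{l.rough}\,\textbf{[a]},
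\begin{equation}\label{apriori}
u_h\le|\log h|+C\quad\text{on }M.
\end{equation}

Let $r_0=\Lambda h^{1/(k+2)}$, where $\Lambda$ is a large constant fixed below. In the variable $h^{-1/(k+2)}x$, Equation \eqref{linear} has, after division by $h^{k/(k+2)}$, principal part $\frac12\Delta$ and locally uniformly bounded coefficients. Harnack's inequality and the value of the circular mean give
\begin{equation}\label{inner}
|u_h|\le C_\Lambda\quad\text{on }\{r=r_0\}.
\end{equation}

\smallskip\noindent\textbf{The case $k=2$.}
On $\{r_0\le r\le4\}$, set
$$S=a\log(r/r_0),\qquad v_-=-S,\qquad v_+=-S\cos2\theta-r_0/r+ar.$$
Then $\mathcal N_h(v_-)=\frac{ha^2}{2r^2}+ar^2(1-\cos2\theta)\ge0$. In $\mathcal N_h(v_+)$, the two terms $\pm ar^2\cos2\theta$ cancel, and the angular transport term is $-ar^2S\sin^22\theta\le0$. Since $1+S^2\le C(r/r_0)^3$, we get, with $C$ independent of $\Lambda$,
$$\mathcal N_h(v_+)\le Ch\,\frac{1+S^2}{r^2}-r_0r\le(C\Lambda^{-4}-1)\,r_0r.$$
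This is negative for $\Lambda$ large. Moreover, $\partial_rv_-<0<\partial_rv_+$ at $r=4$. Lemma~\ref{l.comp} and \eqref{inner} give $v_--C\le u_h\le v_++C$. On $\partial\Omega$, this implies
$$-C\le u_h+\tfrac a4|\log h|\le C+\tfrac a2\,\theta^2|\log h|.$$
The last term is absorbed by $2(f-\frac14)/h\ge2c\theta^2/h$. With \eqref{lap}, we conclude that $\int_{\partial\Omega}|\nabla f|\,p_h\,d\sigma\asymp h^{a/4}e^{-1/(2h)}$, as claimed.

\smallskip\noindent\textbf{The case $k=1$.}
Let $\xi(r)$ be the positive root of $\frac h2\xi^2+r^3\xi=ar$, that is,
$$\xi=\frac{\sqrt{r^6+2ahr}-r^3}h=\frac{2a\sqrt r}{\sqrt{r^5+2ah}+r^{5/2}}.$$
The second expression shows that
\begin{equation}\label{xi}
-2\xi\le r\xi'\le\tfrac12\xi,\qquad\xi\le\min\big(\sqrt{2ar/h},\,a/r^2\big),\qquad\xi\ge c\sqrt{r/h}\ \text{ if }r\le h^{1/5}.
\end{equation}
Let $\Xi(r)=\int_0^r\xi$. The substitution $r=(ah)^{1/5}s$ gives
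$$\Xi_\infty:=\Xi(+\infty)=c_*a^{4/5}h^{-1/5}.$$
By \eqref{xi}, $\Xi=\Xi_\infty+O(1)$ on $\partial\Omega$.

For the lower bound, let $v_-=-\Xi-\log(r/r_0)$. Then $\partial_rv_-<0$, and
$$\mathcal N_h(v_-)\ge\tfrac h2\big((\xi+1/r)^2-\xi'-\xi/r\big)+r^3\xi-ar\ge\tfrac h2(\xi/r-\xi')\ge0.$$
Lemma~\ref{l.comp} and \eqref{inner} give $u_h\ge-\Xi_\infty-C|\log h|$ on $\partial\Omega$.

For the upper bound, put $j=a+2$ and
$$S=\Xi-j\log(r/r_0),\qquad y=\sqrt{2ar^3/h},\qquad Y=r\xi+r^4/h=\frac rh\sqrt{r^6+2ahr}.$$
For $\Lambda$ large and $h$ small, we have on $[r_0,4]$
\begin{equation}\label{S}
0\le S\le y\le Y,\qquad y\ge j,\qquad S'(4)<0.
\end{equation}
Only $S\ge0$ needs an explanation. On $[r_0,h^{1/5}]$, one has $r\xi\ge c\Lambda^{3/2}\ge j$, so $S$ increases from $S(r_0)>0$. On $[h^{1/5},4]$, one has $\Xi\ge ch^{-1/5}$, which dominates the logarithm.

Let $v_+=-S\cos\theta$ on $D=\{r_0<r\le4,\ |\theta|<\pi/2\}$. Using $\cos^2\theta\le\cos\theta$, we get
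$$\mathcal N_h(v_+)\le\cos\theta\Big[\frac h2\Big(S'^2-S''-\frac{S'}r+\frac S{r^2}\Big)+r^3S'-ar\Big]+\sin^2\theta\ \frac{hS}{2r^2}\,(S-y^2).$$
The last term is nonpositive by \eqref{S}. By the definition of $\xi$, \eqref{xi} and \eqref{S}, the bracket equals
$$\frac h{2r^2}\big(j^2-2jY-r^2\xi'-r\xi+S\big)\le\frac h{2r^2}\big(j^2-(2j-2)Y\big)\le0.$$
Also, $\partial_rv_+>0$ on $D\cap\partial M$. On $\overline D\setminus D$, the function $v_+$ is bounded uniformly in $h$. Lemma~\ref{l.comp} and \eqref{apriori} give $u_h\le v_++|\log h|+C$ in $D$.

We have thus proved that, on $\partial\Omega$,
$$-C|\log h|\le u_h+\Xi_\infty\le C|\log h|+\tfrac12\theta^2\,\Xi_\infty.$$
Indeed, for $|\theta|\ge\pi/2$ one has $\theta^2/2>1$, and the upper bound follows directly from \eqref{apriori}. Since $\Xi_\infty=o(1/h)$, the last term is again absorbed by $2(f-\frac14)/h$. Therefore
$$\int_{\partial\Omega}|\nabla f|\,p_h\,d\sigma=\exp\Big(-\frac1{2h}-\Xi_\infty+O(|\log h|)\Big),$$
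and Proposition~\ref{p.flux} completes the proof.\qed

\end{document}
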